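\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{opt}}

\begin{document}

\begin{frontmatter}

\title{Constructing level-$k$ phylogenetic networks from exact and inexact distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phylogenetic networks are graphs that describe the evolution of species whose lineages can merge as well as split.
Distance-based methods build such a network from a matrix of pairwise distances, but a matrix estimated from data is hardly ever realised exactly by a network of small level.
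For which~$k$ can one efficiently find a level-$k$ network that fits an arbitrary matrix almost as well as the best one?
We prove that this is possible for every fixed~$k$.
In polynomial time one can construct an edge-weighted level-$k$ network whose maximum error is at most an absolute constant times the optimum, plus an arbitrarily small additive term.
This holds for shortest and resistance distances in unrooted networks, and for tree-average distances in rooted networks.
For shortest distances, no such guarantee is possible when~$k$ is part of the input, unless $\mathrm{P}=\mathrm{NP}$.
We also show, for every fixed~$k$, that the unweighted level-$k$ networks with given shortest distances or given multisets of distances can be counted in polynomial time, so that reconstructibility can be decided at every level.
\end{abstract}

\end{frontmatter}

\section{Introduction}

When species exchange genetic material, through hybridization or gene transfer for instance, their history is described by a phylogenetic network rather than by a tree~\cite{HRS}.
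A standard measure of the complexity of a network is its \emph{level}, the largest number of independent cycles in one of its biconnected components.
Trees have level~$0$, and a network of small level may still contain many reticulations.
Most methods for inferring networks are designed for level~$1$, largely for theoretical and computational reasons rather than biological ones~\cite{SL}.

In this paper the data is a matrix of distances between the taxa.
Since two taxa in a network may be joined by several paths, there are several ways to compare a network with such a matrix.
One can use the length of a shortest path~\cite{HY}, the effective resistance~\cite{FS}, or, in a rooted network, the expected distance in a randomly chosen displayed tree~\cite{W12,XA}.
The last of these is called the tree-average distance, and it models a distance that has been averaged over many genes.

There are two kinds of question to ask.
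The first concerns \emph{reconstruction}: do the exact distances of a network determine it?
Van Iersel, Moulton and Murakami~\cite{IMM} showed that unweighted unrooted networks are determined by their shortest distances at level~$1$ and by their multisets of path lengths at level~$2$, and that both statements fail at higher levels.
Huber et al.~\cite{HIJJMM} then characterized the level-$2$ networks that are determined by their shortest distances.
For weighted level-$1$ networks, Hayamizu et al.~\cite{HHMM} gave a cubic-time algorithm for exact shortest distances, and Xu and An\'e~\cite{XA} determined what can be identified from exact tree-average distances.
There are also exact algorithms for certain rooted tree-child and normal networks~\cite{BST,BHMS}.

The second kind of question concerns \emph{construction}: given any matrix, can we find a network that fits it well?
This is the question that arises in practice, where the distances contain errors.
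For trees, Agarwala et al.~\cite{ABFPT} showed that the smallest possible maximum error can be approximated within a factor~$3$, and a constant factor is now also known for the total error~\cite{CDKPT}.
For networks there are widely used methods such as Neighbor-Net~\cite{BM} and T-Rex~\cite{Mak}, and there are recovery guarantees for circular split networks~\cite{RW}, but none of these approximates the best network of a prescribed level.
In metric geometry, Reeb graphs approximate a space by a graph with few cycles~\cite{CS,MOW}.
Those results assume a geodesic space, so that the interior of the graph is observed and not only its leaves, and their error bounds grow with the number of cycles.
To our knowledge, no constant-factor guarantee for fitting level-$k$ networks has been published for any $k\geq1$.

The discussion in~\cite{IMM} asks for progress on higher levels, edge weights, tree-average distances, inconsistent data and polynomial running time.
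Our main result addresses these together.
For every fixed~$k$ and each of the three distances above, we find in polynomial time a weighted level-$k$ network whose maximum error is within a constant factor of the optimum, up to an arbitrarily small additive term.
The constant depends neither on~$k$ nor on the number of taxa.
Nothing is assumed about the matrix, and the optimal network may have short edges and need not be identifiable.

We build on some known ideas.
Measuring distances from one fixed taxon and then applying single-linkage clustering is the method used for trees in~\cite{ABFPT,FKW}.
Building level-$k$ networks one biconnected component at a time, over a nested family of taxon sets, is the scheme used for dense triplet sets in~\cite{TH}.
Locating points by their distances to a few landmarks is familiar from the theory of metric dimension~\cite{KRR,Epp}.
What has to be shown here is that single-linkage clusters suffice in the presence of cycles, that landmarks locate points stably, and that errors do not accumulate from one component to the next.

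Section~\ref{sec:prelim} contains the definitions.
In Section~\ref{sec:hard} we show that, for shortest distances, the level has to be bounded (Theorem~\ref{thm:hard}).
In Section~\ref{sec:fit} we prove the main result (Theorem~\ref{thm:main}), and deduce that its tolerance to noise is within a constant factor of that of any method (Corollary~\ref{cor:radius}).
In Section~\ref{sec:exact} we return to the unweighted setting of~\cite{IMM}, where we reconstruct networks and decide their reconstructibility in polynomial time at every level (Theorem~\ref{thm:exact}).
Section~\ref{sec:discussion} discusses open problems.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set of $n\geq2$ \emph{taxa}.
A \emph{distance matrix} on~$X$ is a symmetric matrix~$D$ with non-negative rational entries and zero diagonal.
It need not satisfy the triangle inequality.

\begin{definition}
A \emph{(weighted) network} on~$X$ is a connected loopless multigraph of maximum degree at most~$3$, in which each edge~$e$ has a length $\ell(e)\geq0$ and the taxa are distinct vertices of degree~$1$.
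A \emph{rooted} network has, in addition, an acyclic orientation with a unique source, the \emph{root}, and \emph{inheritance probabilities} $\gamma(e)\geq0$ that sum to~$1$ over the edges entering each non-root vertex.
If the root is a taxon, it is called an \emph{outgroup}.
\end{definition}

A \emph{cut-edge} is an edge whose removal disconnects the network.
The components that remain after all cut-edges are removed are the \emph{nodes}; the cut-edges join them into a tree.
A node is a single vertex or a $2$-connected graph, and in the latter case it is called a \emph{blob}.
The \emph{cycle rank} of a connected graph $(V,E)$ is $|E|-|V|+1$.
A network is \emph{level-$k$} if every blob has cycle rank at most~$k$.
In a rooted network, every cut-edge is directed away from the side containing the root, and is the only edge entering its head.
Hence every blob has a unique source.

A \emph{point} is a pair $(e,s)$, where $e$ is an edge and the \emph{offset} $s\in[0,\ell(e)]$ is measured from a fixed end of~$e$.
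Each taxon is identified with the point at its end of its edge.
\emph{Subdividing} at $(e,s)$ replaces~$e$ by two edges of lengths $s$ and $\ell(e)-s$.
In the rooted case, the edge entering the new vertex gets probability~$1$ and the other gets~$\gamma(e)$.
We consider three distances between points $p$ and~$q$.
\begin{itemize}
\item In an unrooted network, the \emph{shortest distance} is the length of a shortest path from $p$ to~$q$.
\item In an unrooted network, the \emph{resistance distance} is the effective resistance between $p$ and~$q$ when lengths are read as resistances. After subdividing at $p$ and~$q$, it is the minimum of $\sum_e\ell(e)i(e)^2$ over all unit flows~$i$ from $p$ to~$q$. We refer to~\cite[Chapter~2]{LP} for standard facts about it.
\item In a rooted network, choose one edge entering each non-root vertex, independently and with probabilities~$\gamma$. Detach every other edge from its head, leaving it attached to its tail. This gives a random tree that contains all points. The \emph{tree-average distance} is the expected distance from $p$ to~$q$ in this tree.
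\end{itemize}
We write $d^N$, or just~$d$, for whichever distance is under consideration.
Each of them satisfies the triangle inequality and is unaffected by subdivision.
The following is also immediate from the definitions.

\begin{observation}\label{obs:cut}
Let $c$ be a point on a cut-edge.
If $p$ and $q$ lie on opposite sides of~$c$, then $d(p,q)=d(p,c)+d(c,q)$.
If they lie on the same side, then $d(p,q)$ depends only on that side.
\end{observation}

The \emph{error} of~$N$ is $\|d^N-D\|=\max_{x,y\in X}|d^N(x,y)-D(x,y)|$, and $\opt_k(D)$ is the infimum of the errors of all level-$k$ networks on~$X$.

Our definition of a network is more liberal than the usual one only for convenience.
We can always delete unlabelled leaves and sinks, merge parallel edges, suppress non-root vertices of degree~$2$, and split a root of degree~$3$ by an edge of length~$0$.
Here two parallel edges are merged by taking the minimum, the parallel resistance or the $\gamma$-weighted mean of their lengths.
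This gives a binary network in the usual sense, without changing the distances between taxa or raising the level.

Now fix a \emph{base} taxon~$\rho$ and let $Y=X\setminus\{\rho\}$.
The edge incident to~$\rho$ is the \emph{stem}.
For points $p$ and~$q$, define the \emph{height} and the \emph{Gromov product} by
\[
h(p)=d(\rho,p),\qquad g(p,q)=\tfrac12\bigl(h(p)+h(q)-d(p,q)\bigr).
\]
Note that $g(p,p)=h(p)$.
If $c$ is a point on a cut-edge, then the side of~$c$ that does not contain~$\rho$ is said to lie \emph{beyond}~$c$.
Observation~\ref{obs:cut} and the triangle inequality give the following.

\begin{observation}\label{obs:gromov}
Let $c$ be a point on a cut-edge and let $p$ lie beyond~$c$.
If $q$ lies beyond~$c$, then $g(p,q)\geq h(c)$.
Otherwise $g(p,q)=g(c,q)\leq h(c)$.
\end{observation}

Let $K$ be a node other than~$\rho$.
The cut-edge at~$K$ that leads towards~$\rho$ is its \emph{entry}, and the other cut-edges at~$K$ are its \emph{exits}.
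We write $t_K$ for the point of the entry at which it meets~$K$, and $c_f$ for the point of an exit~$f$ at which it meets~$K$.
By Observation~\ref{obs:gromov}, if taxa $x$ and~$y$ lie beyond different exits $f$ and~$f'$, then
\begin{equation}\label{eq:exits}
g(x,y)=g(c_f,c_{f'}).
\end{equation}
A set $A\subseteq Y$ \emph{branches at}~$K$ if it lies beyond the entry of~$K$ and has members beyond at least two exits.
Every set of at least two taxa in~$Y$ branches at a unique node.
A node at which some set branches is a \emph{branching node}, and there are fewer than~$n$ of these.

\section{Networks that cannot be constructed efficiently}\label{sec:hard}

Finding a graph of least total length that realises a metric is NP-hard~\cite{Alt,Win}.
In this section we show that prescribing the level is hard as well, even approximately, when the level is unbounded.

\begin{theorem}\label{thm:hard}
Consider shortest distances.
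Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm that is given $D$ and~$k$ can distinguish $\opt_k(D)=0$ from $\opt_k(D)\geq0.01$.
\end{theorem}

\begin{proof}
It is NP-complete to decide whether the edges of a tripartite graph can be partitioned into triangles~\cite{Col}.
Blocks can be treated separately, so let $H$ be a $2$-connected tripartite graph with vertex set~$X$ and $m$ edges, where $3$ divides~$m$.
Let $D$ be its path metric and let $k=2m/3-n+1$.

Suppose that $H$ has a partition into triangles.
Replace each triangle by a star with three edges of length~$\frac12$.
The resulting graph realises~$D$ and has cycle rank~$k$; in particular $k\geq0$.
Using edges of length~$0$, we can make the taxa leaves and reduce all degrees to at most~$3$.
Hence $\opt_k(D)=0$.

Conversely, let $N$ be a level-$k$ network with error at most~$0.01$.
Distinct taxa are at distance at least $0.99$, and they are adjacent in~$H$ if their distance is less than~$1.99$.
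For each edge $ab$ of~$H$, fix a shortest path $P_{ab}$ in~$N$.
If $ab$ and $a'b'$ are disjoint edges, then $P_{ab}$ and $P_{a'b'}$ are disjoint.
Indeed, otherwise both $d(a,a')+d(b,b')$ and $d(a,b')+d(b,a')$ are at most~$2.02$, so the four taxa form a clique in a tripartite graph.

Since $H$ is $2$-connected, K\H{o}nig's theorem shows that any bipartition of~$X$ with two or more taxa on each side is crossed by two disjoint edges.
So no cut-edge of~$N$ induces such a bipartition.
Take the node that is the median of three taxa in the tree of nodes.
Each branch at this node contains at most one taxon, and can be deleted or replaced by a single edge.
We may therefore assume that $N$ has cycle rank at most~$k$.

The assignment $ab\mapsto P_{ab}$ gives a linear map from the cycle space of~$H$ to that of~$N$, over the field with two elements.
We bound its kernel.
Let $S(ab)$ be the set of taxa within distance $0.75$ of the midpoint of~$P_{ab}$.
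This is a clique of~$H$, so it has at most three members.
Call a triangle $abc$ \emph{special} if $S(ab)=S(ac)=S(bc)=\{a,b,c\}$.
Special triangles are pairwise edge-disjoint.

Let $Z$ be in the kernel and let $ab\in Z$.
Choose a point~$p$ in the interior of an edge of $P_{ab}$ with $0.39\leq d(a,p)\leq0.4$.
Then $p$ lies on the path of another edge of~$Z$, which must have the form $ac$ or~$bc$.
The latter would give
\[
d(a,c)\leq d(a,p)+d(b,c)-d(b,p)\leq0.4+1.01-0.59<0.99.
\]
So $p$ lies on $P_{ac}$ with $ac\in Z$.
It is within $0.62$ of each of $a,b,c$, and within $0.115$ of the midpoints of $P_{ab}$ and~$P_{ac}$.
Hence $S(ab)=S(ac)=\{a,b,c\}$.
The same argument at~$b$ gives $bc\in Z$ and $S(bc)=S(ab)$.
Thus $Z$ is a union of special triangles.

If there are $\tau$ special triangles, then the kernel has dimension at most~$\tau$, and so $m-n+1-\tau\leq k$.
This gives $\tau\geq m/3$, so the special triangles partition the edges of~$H$.
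\end{proof}

\section{Constructing level-$k$ networks from inexact distances}\label{sec:fit}

We now show that the situation is different for every fixed level.

\begin{theorem}\label{thm:main}
Fix $k\geq0$ and one of the three distances.
There is a polynomial-time algorithm that, given a distance matrix~$D$ and a rational $\delta>0$, both in binary, constructs a level-$k$ network~$N$ with
\[
\|d^N-D\|\leq C\cdot\opt_k(D)+\delta.
\]
Here $C=20$ for shortest and resistance distances, and $C=75$ for tree-average distances.
For tree-average distances one can also take $C=20$ if only networks with a given outgroup are considered.
\end{theorem}

The proof has three steps.
We first show that, although the cut-edges of an optimal network cannot be read off from~$D$, it suffices to consider fewer than $2n$ sets of taxa, which we call clusters.
Next, we show how to arrange smaller clusters around one blob so as to form a larger cluster.
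Once the positions of $O(k)$ of them are fixed, the data determines the positions of all the others up to a small error.
Finally, we process the clusters from small to large, each time making the stem as long as we can.
The stem that we obtain is never shorter than the one in the optimal network.
This comparison is one-sided and loses nothing, which is why errors do not accumulate over nested blobs.

Fix a base taxon~$\rho$, and for $x,y\in Y$, not necessarily distinct, put
\[
G(x,y)=\tfrac12\bigl(D(\rho,x)+D(\rho,y)-D(x,y)\bigr).
\]
A network is \emph{$\eta$-close} if $|g(x,y)-G(x,y)|\leq\eta$ for all $x,y\in Y$.
A network with error at most~$\eps$ is $1.5\eps$-close.

\subsection{Clusters and frames}

For a real number~$s$, let $\Gamma(s)$ be the graph on~$Y$ in which distinct taxa $x$ and~$y$ are adjacent if $G(x,y)>s$.
A \emph{cluster} is the vertex set of a component of some~$\Gamma(s)$.
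Any two clusters are nested or disjoint, so there are fewer than $2n$ of them.
They include $Y$ and all its singletons, and they can be listed in polynomial time.

\begin{lemma}\label{lem:clusters}
Let $N$ be an $\eta$-close network.
\begin{enumerate}
\item[(i)] If $c$ is a point on a cut-edge, then the set of taxa beyond~$c$ is a union of components of $\Gamma(h(c)+\eta)$.
\item[(ii)] Let $A$ be a cluster that branches at~$K$. Then $A$ can be partitioned into at least two clusters~$B$, each lying beyond an exit $f(B)$ of~$K$, such that
\[
|g(c_{f(B)},c_{f(B')})-G(x,y)|\leq\eta
\]
whenever $x\in B$, $y\in B'$ and $B\neq B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ lies beyond~$c$ and $y\in Y$ does not, then $G(x,y)\leq g(x,y)+\eta\leq h(c)+\eta$ by Observation~\ref{obs:gromov}.
This proves~(i).

For~(ii), take for each exit~$f$ the components of $\Gamma(h(c_f)+\eta)$ that lie beyond~$c_f$ and meet~$A$.
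None of them contains~$A$, because $A$ branches at~$K$.
So they are all proper subsets of~$A$, and by~(i) they partition~$A$.
If $f(B)\neq f(B')$, then the inequality follows from~\eqref{eq:exits}.
If $f(B)=f(B')=f$, then $G(x,y)\leq h(c_f)+\eta$, since $x$ and~$y$ lie in different components.
Also $G(x,y)\geq g(x,y)-\eta\geq h(c_f)-\eta$ by Observation~\ref{obs:gromov}.
As $g(c_f,c_f)=h(c_f)$, the inequality holds again.
\end{proof}

A blob can have many exits, but it has a description of bounded size once these are regarded as points.

\begin{definition}
A \emph{frame} is a level-$k$ network with at most $5k+4$ edges whose only taxon is~$\rho$.
A point of a frame is \emph{off the stem} if it belongs to an edge other than the stem.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $K$ be a node of a level-$k$ network~$N$ that is not a taxon.
In the rooted case, suppose that its exits are directed away from it.
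Then there is a frame~$F$ with at most $5k+3$ edges and with stem length $h^N(t_K)$, and there is a point $p_f$ off the stem of~$F$ for each exit~$f$, such that $g^F(p_f,p_{f'})=g^N(c_f,c_{f'})$ for all exits $f$ and~$f'$.
If the entry is directed into~$K$, then $F$ is rooted at~$\rho$.
\end{lemma}

\begin{proof}
Replace the side of~$t_K$ that contains~$\rho$ by a stem of length $h^N(t_K)$, directed like the entry.
Replace the part beyond each $c_f$ by an edge of length~$0$, and let $p_f$ be the point on this edge.
By Observation~\ref{obs:cut}, the Gromov products are as required.
If $K$ is a single vertex, then there are at most three edges and we are done.

Suppose that $K$ is a blob of cycle rank~$r\leq k$.
Consider in turn the vertices~$v$ that have degree~$2$ in~$K$ and are not incident to the stem.
We keep~$v$ if it is a source or a sink of~$K$, or if suppressing it would create a loop.
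Otherwise we delete its exit~$f$, if it has one, suppress~$v$, and let $p_f$ be the point where $v$ used to be.
This reverses a subdivision, so no distance changes.

In the unrooted case at most one such vertex is kept, since a loop can only arise when just two vertices of~$K$ remain.
In the rooted case no loop can arise, and $K$ has one source and at most~$r$ sinks.
So what remains of~$K$ has $2r-2$ vertices of degree~$3$ and $j\leq r+2$ vertices of degree~$2$.
It has $3r-3+j$ edges and is incident to at most~$j$ cut-edges, which gives at most $5r+1$ edges in total.
\end{proof}

\subsection{Landmarks}

Divide every edge into $36$ closed intervals of equal length, called \emph{cells}.
Let $\Lambda$ be a finite set of points, called \emph{landmarks}.
A point~$p$ is \emph{bracketed} if some cell contains landmarks $a$ and~$b$, possibly equal, such that $p$ lies in the closed interval between them.
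The next lemma says that a bracketed point is stably determined by its Gromov products with the landmarks.

\begin{lemma}\label{lem:landmarks}
Let $p$ and~$p'$ be bracketed points with $|g(p,\lambda)-g(p',\lambda)|\leq\theta$ for all $\lambda\in\Lambda$.
Then $d(p,p')\leq\frac94\theta$, and $|g(p,q)-g(p',q)|\leq\frac98\theta$ for every point~$q$.
\end{lemma}

\begin{proof}
Put $\Delta=d(p,p')$ and $\varphi(q)=\frac12(\Delta+d(p,q)-d(p',q))$.
Then $0\leq\varphi\leq\Delta$, with $\varphi(p)=0$ and $\varphi(p')=\Delta$.
Let $a$ and~$b$ be landmarks that bracket~$p$ on an edge~$e$.
We claim that
\begin{equation}\label{eq:claim}
\min\{\varphi(a),\varphi(b)\}\leq\Delta/18.
\end{equation}
We may assume that $p$ lies strictly between $a$ and~$b$.
Write $|qq'|$ for length measured along~$e$.
Let $J$ be the closed half of~$e$ that contains $a$ and~$b$, so that $|ab|$ is at most $1/18$ of the length of~$J$.
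For shortest and tree-average distances, $d(q,q')=|qq'|$ for all $q,q'\in J$.

Suppose first that $p'\notin J$.
The point~$p$ divides $J$ into two intervals, and $\varphi$ is convex on each of them.
For shortest distances this holds because $d(p',\cdot)$ is a minimum of two affine functions on~$J$.
For tree-average distances, $d(p',\cdot)$ is affine on~$J$, since this is so in each tree.
For resistance distances, $\varphi$ is the voltage when a unit current flows from $p'$ to~$p$ and $p$ is grounded, so it is affine on each of the two intervals by Ohm's law.
If the intervals containing $a$ and~$b$ have lengths $\alpha$ and~$\beta$, then convexity gives
\[
\min\{\varphi(a),\varphi(b)\}\leq\Delta\min\Bigl\{\frac{|pa|}{\alpha},\frac{|pb|}{\beta}\Bigr\}\leq\Delta\,\frac{|ab|}{\alpha+\beta}\leq\frac{\Delta}{18}.
\]

Now suppose that $p'\in J$, and name the landmarks so that $p$ lies between $a$ and~$p'$.
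For shortest and tree-average distances we have $\varphi(a)=0$, and the same holds for resistance distances if $e$ is a cut-edge.
Otherwise the rest of the network acts as a single resistor between the ends of~$e$.
So there is a $T\geq\ell(e)$ such that $d(q,q')=|qq'|-|qq'|^2/T$ on~$e$.
Then $\Delta\geq|pp'|/2$ and
\[
\varphi(a)=|pp'|\,|pa|/T\leq|pp'|/36\leq\Delta/18.
\]
This proves~\eqref{eq:claim}.

Let $u(q)=g(p,q)-g(p',q)$.
Expanding the definitions gives $u(q)=u(p)-\varphi(q)$.
So $u$ has its maximum at~$p$ and its minimum at~$p'$, and $u(p)-u(p')=\Delta$.
By~\eqref{eq:claim} we have $u(p)\leq\theta+\Delta/18$, and by symmetry $-u(p')\leq\theta+\Delta/18$.
Adding these gives $\Delta\leq\frac94\theta$, and hence $|u|\leq\frac98\theta$.
\end{proof}

Let $A$ be a cluster with at least two taxa, and suppose that a value $M(B)\in\mathbb{Q}\cup\{-\infty\}$ is given for each cluster $B\subsetneq A$.
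It will be the greatest height at which $B$ may be attached.

\begin{definition}
A \emph{$\tau$-layout} of~$A$ consists of a frame, a partition of~$A$ into at least two clusters, and a point $p_B$ off the stem for each part~$B$, such that $h(p_B)\leq M(B)$ for every part and
\[
|g(p_B,p_{B'})-G(x,y)|\leq\tau
\]
whenever $x\in B$, $y\in B'$ and $B\neq B'$.
\end{definition}

To search for layouts we use two results from real algebraic geometry.
The first is Tarski's theorem that every first-order formula over the ordered field of reals is effectively equivalent to a quantifier-free one.
The second is that, given $s$ rational polynomials of bounded degree in a fixed number~$v$ of variables, one can list all sign vectors that they attain, each with a real algebraic point that attains it, in time $s^{O(v)}$ times a polynomial in the bit size of the coefficients.
Both can be found in~\cite{BPR}, the second in Chapter~13.

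\begin{lemma}\label{lem:layout}
For fixed~$k$, there is a polynomial-time algorithm that takes $G$, $A$, the values $M(B)$ and rationals $\eta>0$ and~$\sigma$, and either returns a $5.5\eta$-layout of~$A$ with stem length at least~$\sigma$, or correctly reports that no $\eta$-layout of~$A$ has stem length at least~$\sigma$.
In the rooted case, the same holds if only frames rooted at~$\rho$ are allowed.
\end{lemma}

\begin{proof}
A \emph{guess} consists of the graph of a frame, with its orientation in the rooted case, pairwise disjoint clusters $B_1,\dots,B_r\subsetneq A$ with $1\leq r\leq72(5k+4)$, and edges $e_1,\dots,e_r$ other than the stem.
There are $n^{O(k)}$ guesses.
A \emph{parameter vector} for a guess specifies the edge lengths, any inheritance probabilities, and a landmark $\lambda_i$ on each~$e_i$.
It has $O(k)$ real coordinates.

Fix a guess and a parameter vector.
Let $B\subseteq A$ be a cluster that is disjoint from $B_1,\dots,B_r$.
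We say that $B$ \emph{fits at} a point~$p$ if $p$ is bracketed, $h(p)\leq M(B)$, and
\begin{equation}\label{eq:fit}
|g(p,\lambda_i)-G(x,z)|\leq\eta\qquad\text{for all $i$, all $x\in B$ and all $z\in B_i$.}
\end{equation}
Order the points by edge and then by offset.
The conditions are closed, so a cluster that fits somewhere has a first point at which it fits.
We \emph{select} each $B_i$, with the point~$\lambda_i$, and each inclusion-maximal cluster that fits somewhere, with the first point at which it fits.
The selected clusters are pairwise disjoint.
Call the parameter vector \emph{successful} if the selection is a $5.5\eta$-layout of~$A$ with stem length at least~$\sigma$.

Suppose that there is an $\eta$-layout with stem length at least~$\sigma$.
We show that some guess has a successful parameter vector.
Use the frame of this layout.
In each cell that contains points of the layout, take a part whose point has least offset and a part whose point has greatest offset.
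Let $B_1,\dots,B_r$ be the parts obtained in this way, and let $\lambda_1,\dots,\lambda_r$ be their points.
All points of the layout are then bracketed, and every other part fits at its own point.
So each part of the layout is contained in a selected cluster, and the selected clusters partition~$A$.

For $x\in A$, let $p^*_x$ be the point of its part in the layout, and let $p_x$ be the point of its selected cluster.
If $x$ lies in some~$B_i$, then $p_x=p_x^*$.
Otherwise both points satisfy~\eqref{eq:fit} for this~$x$.
In either case Lemma~\ref{lem:landmarks} applies with $\theta=2\eta$, so $|g(p_x,q)-g(p^*_x,q)|\leq2.25\eta$ for every point~$q$.
If $x$ and~$y$ lie in different selected clusters, then they lie in different parts of the layout, and therefore
\[
|g(p_x,p_y)-G(x,y)|\leq4.5\eta+|g(p_x^*,p_y^*)-G(x,y)|\leq5.5\eta.
\]
So this parameter vector is successful.

It remains to find a successful parameter vector for a given guess, if there is one.
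Condition~\eqref{eq:fit} involves~$G$ only through its minimum and maximum on each $B\times B_i$.
Moreover, the distance between points on two specified edges is a first-order definable function of their offsets and the parameter vector.
Hence each of the following statements is expressed by a first-order formula with rational constants, whose length is bounded in terms of~$k$:
\begin{itemize}
\item the coordinates form a parameter vector, the stem has length at least~$\sigma$, and $h(\lambda_i)\leq M(B_i)$ for all~$i$;
\item a given cluster fits somewhere;
\item the points that two given disjoint clusters would receive, if selected, satisfy the inequalities of a $5.5\eta$-layout.
\end{itemize}
There are $O(n^2)$ such statements, and their truth values determine whether the vector is successful.
Treating the constants as free variables, we eliminate quantifiers once for each of the boundedly many shapes of formula.
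Success is then determined by the signs of $O(n^2)$ polynomials of bounded degree in $O(k)$ variables.
We list all their sign vectors and test each of them.
For a successful one, the selected points are defined by formulas of bounded length, and can be computed in the same way.
\end{proof}

\subsection{Joining the frames}\label{sec:join}

Fix positive rationals $\eta$ and~$\mu$.
We process the clusters in order of size.
For each cluster~$A$ we either set $M(A)=-\infty$, or store a rational $M(A)\geq0$ and a level-$k$ network $N_A$ on $A\cup\{\rho\}$, with stem length at least $M(A)$, in which
\begin{equation}\label{eq:solution}
h(x)=G(x,x)+\eta\quad\text{and}\quad|g(x,y)-G(x,y)|\leq5.5\eta
\end{equation}
for all $x,y\in A$.
In the rooted case, all frames and all networks $N_A$ are rooted at~$\rho$.

If $A=\{x\}$, then $N_A$ is a single edge of length $M(A)=G(x,x)+\eta$.
If $|A|\geq2$, then we apply Lemma~\ref{lem:layout}.
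If it returns no layout for $\sigma=0$, we set $M(A)=-\infty$.
Otherwise we use binary search to find a non-negative multiple $M(A)$ of~$\mu$ such that a layout is returned for $\sigma=M(A)$ but not for $\sigma=M(A)+\mu$.
The search range is bounded, since the stem length of a layout is at most $h(p_B)\leq M(B)$ for each part~$B$.

We build $N_A$ from the layout returned for $\sigma=M(A)$.
For each part~$B$, subdivide the frame at~$p_B$ with a new vertex, shorten the stem of $N_B$ by $h(p_B)$, and identify the base taxon of $N_B$ with the new vertex.
The shortening is possible because $h(p_B)\leq M(B)$.
The networks $N_B$ are attached by cut-edges, so $N_A$ is level-$k$.
By Observation~\ref{obs:cut}, the heights and Gromov products of the taxa within a part are unchanged.
By Observation~\ref{obs:gromov}, taxa in different parts $B$ and~$B'$ have Gromov product $g(p_B,p_{B'})$.
So~\eqref{eq:solution} holds.
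Since $d(x,y)-D(x,y)=2\eta-2(g(x,y)-G(x,y))$ for $x,y\in A$, the error of $N_A$ on its taxa is at most~$13\eta$.

\begin{lemma}\label{lem:stem}
Let $N$ be a level-$k$ network that is $(\eta-n\mu)$-close, and let $c$ be a point on a cut-edge.
In the rooted case, suppose that the root does not lie beyond~$c$.
Then $M(A)\geq h^N(c)$ for every cluster~$A$ that lies beyond~$c$.
\end{lemma}

\begin{proof}
Working outwards from~$\rho$, lengthen the entry of each branching node~$K$ by less than~$\mu$, so that $h(t_K)$ becomes a multiple of~$\mu$.
No height decreases, and each Gromov product changes by at most~$n\mu$.
So the new network is $\eta$-close, and it suffices to prove the statement for this network, for all~$c$.
We use induction on~$|A|$.

If $A=\{x\}$, then $M(A)=G(x,x)+\eta\geq h(x)\geq h(c)$.
Otherwise $A$ branches at a node~$K$ beyond~$c$, and $h(t_K)\geq h(c)$.
In the rooted case, the entry of~$K$ is directed into~$K$ and its exits are directed away from it.
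Take the partition of~$A$ from Lemma~\ref{lem:clusters} and the frame from Lemma~\ref{lem:frame}, and give each part~$B$ the point $p_{f(B)}$.
By induction, $M(B)\geq h(c_{f(B)})=h^F(p_{f(B)})$.
So this is an $\eta$-layout with stem length $h(t_K)$.
By the choice of $M(A)$, we have $h(t_K)<M(A)+\mu$.
Both $h(t_K)$ and $M(A)$ are multiples of~$\mu$, and therefore $M(A)\geq h(t_K)\geq h(c)$.
\end{proof}

\subsection{Rooted networks without an outgroup}

If the root lies inside a blob, then there may be no taxon to which it can be moved.
We deal with this by using two base taxa.

\begin{lemma}\label{lem:root}
Consider tree-average distances, and fix~$k$.
Given $D$ and a rational $\eps>0$, one can construct in polynomial time a list of rooted level-$k$ networks on~$X$ with the following property.
If some rooted level-$k$ network has error at most~$\eps$, then some network in the list has error at most~$73\eps$.
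\end{lemma}

\begin{proof}
Put $\mu=\eps/(50n)$, $\eta=1.52\eps$ and $\eta'=5.56\eps$.
For each ordered pair of distinct taxa $\rho_1,\rho_2$, run the procedure of Section~\ref{sec:join} with base~$\rho_2$ and parameters $\eta,\mu$.
For each cluster $Z$ that contains~$\rho_1$ and has $M(Z)\geq0$, let $W=X\setminus Z$, and run the procedure again on $W\cup\{\rho_1\}$, with base~$\rho_1$ and parameters $\eta',\mu$.
In the last step of this second run, for the cluster~$W$, allow frames with any root.

Suppose that this gives networks $N_Z$ and $N_W$ whose stem lengths $\sigma_Z$ and~$\sigma_W$ satisfy
\begin{equation}\label{eq:glue}
\sigma_Z+\sigma_W+\eps-D(\rho_1,\rho_2)\geq0.
\end{equation}
Remove the base taxon and the stem from each, and join the two vertices at which the stems ended by an edge directed into~$N_Z$, whose length is the left-hand side of~\eqref{eq:glue}.
If $N_W$ was rooted at~$\rho_1$, then the tail of this edge becomes the root.
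The result is a rooted level-$k$ network on~$X$, and we add it to the list.

Now let $N$ have error at most~$\eps$.
If its root is a taxon, subdivide the edge at the root and move the root to the new vertex.
Delete every cut-edge that has no taxon on one side, together with that side.
The node $K$ containing the root then has at least two cut-edges, all directed away from it.
Choose $\rho_1$ and~$\rho_2$ below two different ones, $f_1$ and~$f_2$.
Let $c$ be the point at the tail of~$f_1$, and let $U$ be the set of taxa below~$f_1$.

In the run with base~$\rho_2$, let $Z$ be the component of $\Gamma(d^N(\rho_2,c)+\eta)$ that contains~$\rho_1$.
Lemmas~\ref{lem:clusters} and~\ref{lem:stem} give $Z\subseteq U$ and $\sigma_Z\geq d^N(\rho_2,c)$.
Form a level-$k$ network~$N'$ by subdividing~$N$ at~$c$ with a vertex~$w$, attaching at~$w$ a second copy of everything below~$w$, and moving the labels in~$Z$ to the second copy.
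The only distances between taxa that change are those between $x\in Z$ and $y\in U\setminus Z$.
They do not decrease, and with $G$ taken for the base~$\rho_2$ we have
\begin{align*}
d^{N'}(x,y)&=d^N(\rho_2,x)+d^N(\rho_2,y)-2d^N(\rho_2,c)\\
&\leq D(x,y)+2\eps+2\bigl(G(x,y)-d^N(\rho_2,c)\bigr)\leq D(x,y)+2\eps+2\eta.
\end{align*}
So $N'$ has error at most~$5.04\eps$, and at most~$\eps$ on~$W$.

Regard $N'$ as a network on $W\cup\{\rho_1\}$ with base~$\rho_1$.
It is $5.54\eps$-close, and $5.54\eps=\eta'-n\mu$.
Treat $K$, the vertex~$w$ and the edge of length~$0$ between them as a single node.
All exits of this node are directed away from it, and all of~$W$ lies beyond them.
It has a frame with at most $5k+4$ edges, obtained from the frame of~$K$ by subdividing the stem at its far end and placing the point for the exit at~$w$ on the new edge of length~$0$.
The proof of Lemma~\ref{lem:stem} now applies to~$W$.
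The only difference is that, if $W$ branches at this node, then its frame is not rooted at~$\rho_1$, and we have allowed for this.
We obtain $\sigma_W\geq d^N(\rho_1,c)$.
Hence $\sigma_Z+\sigma_W\geq d^N(\rho_1,\rho_2)$, and~\eqref{eq:glue} holds.

The corresponding network in the list has error at most $13\eta$ on~$Z$ and at most $13\eta'<73\eps$ on~$W$.
For $x\in Z$ and $y\in W$, its distance is
\[
D(\rho_2,x)+D(\rho_1,y)-D(\rho_1,\rho_2)+\eta+\eta'+\eps
\]
by~\eqref{eq:solution}.
A cut-edge of~$N'$ separates $Z$ from~$W$, so
\[
d^{N'}(x,y)=d^{N'}(\rho_2,x)+d^{N'}(\rho_1,y)-d^{N'}(\rho_1,\rho_2).
\]
The error for this pair is therefore at most $4\cdot5.04\eps+\eta+\eta'+\eps<29\eps$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first describe a polynomial-time test that takes a rational $\eps>0$, and finds a network with error at most~$C\eps$ whenever some network~$N$ of the required kind has error at most~$\eps$.

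For unrooted networks let $\rho$ be any taxon, and if an outgroup is given let $\rho$ be the outgroup.
Run the procedure of Section~\ref{sec:join} with $\mu=\eps/(50n)$ and $\eta=1.52\eps$.
Since $\eta-n\mu=1.5\eps$, Lemma~\ref{lem:stem} applies to~$N$ with $c=\rho$ and gives $M(Y)\geq0$.
So we obtain a network $N_Y$ with error at most $13\eta=19.76\eps$.
For rooted networks without a given outgroup we use Lemma~\ref{lem:root} instead.

The parameters of these networks are obtained from real algebraic numbers of polynomial size, each belonging to a single frame, because only the rationals $M(B)$ are passed from one cluster to the next.
Changing one length by~$\zeta$ changes every distance by at most~$\zeta$.
Changing the inheritance probabilities at one vertex by a total of~$\zeta$ changes every distance by at most $\zeta$ times the total length.
So we can round all parameters to rationals of polynomial size at an additional error of at most~$0.24\eps$.
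The error of each rounded network can be computed in polynomial time, one blob at a time.
The test succeeds if one of these errors is at most~$C\eps$.

Finally, we maintain numbers $\eps_0\leq\eps_1$ such that $\opt_k(D)\geq\eps_0$ and a network with error at most $C\eps_1$ is known.
Initially $\eps_0=0$ and $\eps_1$ is the largest entry of~$D$, as witnessed by a tree with all lengths zero.
We test the midpoint of the two, and let it replace $\eps_1$ if the test succeeds and $\eps_0$ if it fails.
After polynomially many rounds we have $\eps_1-\eps_0\leq\delta/C$, and then $C\eps_1\leq C\cdot\opt_k(D)+\delta$.
\end{proof}

Theorem~\ref{thm:main} also has a consequence for reconstruction.
Let $\mathcal{P}$ be any property of level-$k$ networks, such as displaying a certain tree or containing a blob of cycle rank~$k$.
For a network~$N$ with this property, let $r$ be the infimum of $\|d^N-d^{N'}\|$ over all level-$k$ networks~$N'$ without it.

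\begin{corollary}\label{cor:radius}
If $\|D-d^N\|<(r-\delta)/(C+1)$, then the network constructed from~$D$ has property~$\mathcal{P}$.
On the other hand, for every $\eps>r/2$ there is a matrix that is within~$\eps$ both of~$d^N$ and of the distances of a level-$k$ network without property~$\mathcal{P}$.
\end{corollary}

\begin{proof}
The distances of the constructed network are within $(C+1)\|D-d^N\|+\delta<r$ of~$d^N$.
For the second statement, choose $N'$ without property~$\mathcal{P}$ such that $\|d^N-d^{N'}\|<2\eps$, and take a distance matrix sufficiently close to $(d^N+d^{N'})/2$.
\end{proof}

\section{Reconstructibility of level-$k$ networks from exact distances}\label{sec:exact}

In this section we consider the \emph{unweighted networks} of~\cite{IMM}.
These are the unrooted networks without parallel edges in which every edge has length~$1$ and every vertex that is not a taxon has degree~$3$.
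The \emph{multiset of distances} between two taxa consists of the lengths of all paths between them.
We require every cut-edge to have a taxon on each side, since a part without taxa lies on no such path.
This is automatic for $k\leq2$, because a blob with only one cut-edge has cycle rank at least~$3$.
Networks are counted up to isomorphisms that fix the taxa.

\begin{theorem}\label{thm:exact}
Fix $k\geq0$.
Given a matrix of shortest distances, or of multisets of distances, in which the largest length is~$L$, one can count the unweighted level-$k$ networks that realise it, and construct one if any exists, in time polynomial in~$L$ and the size of the matrix.
\end{theorem}

\begin{proof}
For vertices $u$ and~$v$, define a polynomial $P(u,v)$ in a variable~$\xi$.
For shortest distances it is $\xi^{d(u,v)}$, and for multisets it is the sum of $\xi^{\,\mathrm{length}}$ over all paths from $u$ to~$v$.
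The input specifies $P(x,y)$ for all taxa $x$ and~$y$.
If $w$ is an end of a cut-edge that separates $u$ from~$v$, then $P(u,v)=P(u,w)P(w,v)$.
Fix a base taxon~$\rho$, and compute $G$ and the clusters from the shortest distances.
Every realising network is $0$-close.

A \emph{labelled node} is a single vertex or a blob, together with its entry and at least two exits, in which the exits are labelled by disjoint non-empty subsets of~$Y$.
Its \emph{support} is the union of the labels.
A branching node of a network becomes a labelled node when each exit is labelled by the taxa beyond it.
We first make a list, of polynomial size, that contains every labelled node occurring in a realising network.

In a realising network, the set of taxa beyond any cut-edge is a cluster.
Indeed, if the ends of the edge have heights $s$ and $s+1$, then by Observation~\ref{obs:gromov} this set is a component of~$\Gamma(s)$.
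So there are $O(n^2)$ possibilities for a labelled node that is a single vertex.

A blob is determined by its frame from Lemma~\ref{lem:frame}, in which the stem length is an integer at most~$L$ and the other lengths are integers at most~$n$.
For each such frame, take as landmarks $\lambda_1,\dots,\lambda_r$ the first and last point $p_f$ in every cell.
Guess the support~$A$ and the labels $B_1,\dots,B_r$ of the corresponding exits.
Any other $x\in A$ lies beyond an exit~$f$ with $g(p_f,\lambda_i)=G(x,z)$ for all~$i$ and all $z\in B_i$, by~\eqref{eq:exits}.
The points $p_f$ are all bracketed, and distinct exits of a blob are at positive distance.
So Lemma~\ref{lem:landmarks} with $\theta=0$ shows that at most one exit qualifies.
Thus the guess determines all labels, and we obtain a list of $L\,n^{O(k)}$ labelled nodes.
We remove isomorphic copies, which is easy because all but at most $2k-2$ vertices of a blob are distinguished by their cut-edges.

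Let $K$ be a labelled node, and let $v_0$ and $v_f$ be the vertices at which the entry and the exit~$f$ meet it.
Suppose that $K$ occurs in some network, and put $T=P(\rho,v_0)$.
For $x$ and~$y$ in the labels of different exits $f$ and~$f'$, multiplicativity gives
\begin{equation}\label{eq:poly}
P(\rho,x)\,P(\rho,y)\,P(v_f,v_{f'})=T^2\,P(v_0,v_f)\,P(v_0,v_{f'})\,P(x,y).
\end{equation}
The polynomials between vertices of~$K$ depend only on~$K$.
We keep $K$ in the list only if there is a polynomial $T=T_K$, with non-negative integer coefficients, for which the input satisfies all of these equations.
This polynomial is unique.
For each $x\in Y$ we also add a \emph{trivial} member to the list, with support $\{x\}$, no exits, and $T_x=P(\rho,x)$.

In a network, $\rho$, the branching nodes and the taxa in~$Y$ are joined by \emph{links}.
A link is an alternating sequence of cut-edges and of blobs with exactly two cut-edges, which starts and ends with a cut-edge.
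The polynomial of a link is $P$ evaluated at its two ends.
Let $\omega(Q)$ be the number of links with polynomial~$Q$, and let $\omega(Q)=0$ if $Q$ is not a polynomial.
A blob in a link has at most $2k$ vertices, so there are boundedly many types of such blobs with a specified entry.
The polynomial of a link depends only on how often each type occurs, and each occurs at most $\deg Q$ times.
So $\omega(Q)$ can be computed in polynomial time, by trying all multiplicities and summing multinomial coefficients.

Consider a network assembled from members of the list and from links, in such a way that $\rho$ is linked to a member with support~$Y$, and each exit is linked to a member whose support is the label of that exit.
It realises the input if and only if, for every member~$K$ that is used, the polynomial from~$\rho$ to the vertex~$v_0$ of~$K$ is~$T_K$; for a trivial member, $v_0$ is the taxon itself.
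Necessity follows from the uniqueness of~$T_K$.
For sufficiency, the trivial members ensure that every $P(\rho,x)$ is correct, and then~\eqref{eq:poly}, at the node where $\{x,y\}$ branches, ensures that $P(x,y)$ is correct.

Two networks are isomorphic precisely if they use the same labelled nodes and the same links.
So put $\nu(K)=1$ for the trivial members, and compute, in order of the size of the support,
\[
\nu(K)=\prod_{f}\;\sum_{K'}\omega\!\left(\frac{T_{K'}}{T_K\,P(v_0,v_f)}\right)\nu(K').
\]
Here $f$ runs over the exits of~$K$, and $K'$ runs over the members whose support is the label of~$f$.
The number of realising networks is $\sum_K\omega(T_K)\,\nu(K)$, summed over the members with support~$Y$.
If it is positive, then following non-zero terms gives a realising network.
\end{proof}

\begin{corollary}
For every fixed~$k$, one can decide in polynomial time whether a given unweighted level-$k$ network is the only unweighted level-$k$ network with its shortest distances, or with its multisets of distances.
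If it is, then it can be reconstructed from these distances in polynomial time.
\end{corollary}

\begin{proof}
Two vertices of a blob are joined by at most $2^k$ paths, so both matrices can be computed in polynomial time by multiplicativity.
Since $L$ is at most the number of edges, Theorem~\ref{thm:exact} applies.
\end{proof}

In particular, by the uniqueness theorem of~\cite{IMM}, every unweighted level-$2$ network can be reconstructed from its multisets of distances in polynomial time.

\section{Discussion}\label{sec:discussion}

We have shown that, for every fixed level, a network that fits an arbitrary distance matrix within a constant factor of the optimum can be found in polynomial time (Theorem~\ref{thm:main}).
We have also shown that reconstructibility from exact distances can be decided in polynomial time at every level (Theorem~\ref{thm:exact}).
The latter gives an algorithmic answer to the question in~\cite{IMM} of which level-$k$ networks are reconstructible.
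A structural answer for $k\geq3$, like the one for level~$2$ in~\cite{HIJJMM}, would still be of interest.

The algorithms are not practical as they stand.
Their dependence on the number of taxa is $n^{O(k)}$, with a large constant in the exponent.
Theorem~\ref{thm:hard} rules out a running time that is polynomial in both $n$ and~$k$ for shortest distances, unless $\mathrm{P}=\mathrm{NP}$.
Can Theorem~\ref{thm:main} be achieved with an exponent that does not depend on~$k$?
It would suffice to speed up Lemma~\ref{lem:layout}.
We have also made no attempt to optimize the constants, and we do not know whether the factor~$3$ that is available for trees can be reached at every level.

The maximum error is sensitive to a single bad entry.
It is therefore natural to ask whether the constant-factor approximation of the total error for trees~\cite{CDKPT} extends to level-$k$ networks, and likewise whether least squares can be handled.

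Finally, the proof uses little about the distance: the triangle inequality, additivity at cut-edges, the estimate~\eqref{eq:claim}, and the fact that it is a definable and Lipschitz function of the parameters.
An important case that is not covered is that of the $f_2$-statistics used to fit admixture graphs~\cite{Pat}.
These are squared distances, and the inequality $g(c,q)\leq h(c)$ in Observation~\ref{obs:gromov} can fail for them.
Is there another small family of taxon sets that can take the place of the clusters in that setting?

\end{document}
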